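\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Condition}[Theorem]{Condition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cH}{\mathcal H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Consistency for noisy non-Abelian X-ray transforms]{A Short Proof of Consistency for Noisy Non-Abelian X-Ray Transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A matrix field $\Phi:M\to\so(n)$ on a simple surface is to be recovered from $N$ noisy point evaluations of its scattering data $C_\Phi$. Monard, Nickl and Paternain proved that the posterior mean of a rescaled Gaussian prior does so at a rate algebraic in $1/N$. A short proof of their theorem is given, with their rate and under slightly weaker hypotheses.

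The stability estimate for $C_\Phi\mapsto\Phi$ is obtained by absorbing the matrix field in the Pestov identity with the Cauchy--Schwarz inequality. The statistical part rests on a pointwise bound for the expected posterior density, which follows from H\"older's inequality and can be integrated explicitly against a Gaussian prior. No tests, covering numbers, small ball theorems or isoperimetric inequalities are used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{The non-Abelian X-ray transform}

Throughout, $(M,g)$ is a \emph{simple} surface: a compact Riemannian disk with strictly convex boundary and without conjugate points. Let $SM$ be its unit tangent bundle and $\nu$ the outer unit normal. On $\partial SM$ put $\mu(x,v)=-g(v,\nu)$, and
\[
\partial_\pm SM=\{\pm\mu\ge0\},\qquad \partial_0SM=\{\mu=0\}.
\]
The geodesic $\gamma_{x,v}$ starting at $(x,v)\in SM$ leaves $M$ at a finite time $\tau(x,v)$. Given a continuous field $\Phi:M\to\so(n)$, $n\ge2$, solve
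\begin{equation}\label{ode}
\dot U+\Phi(\gamma_{x,v}(t))\,U=0,\qquad U(\tau(x,v))=\id,
\end{equation}
and set $U_\Phi(x,v)=U(0)\in SO(n)$. The \emph{scattering data}, or \emph{non-Abelian X-ray transform}, of $\Phi$ is $C_\Phi=U_\Phi|_{\partial_+SM}$. For $n=3$ it is the quantity measured in polarimetric neutron tomography.

Paternain, Salo and Uhlmann \cite{PSU12} proved that $\Phi\mapsto C_\Phi$ is injective. Monard, Nickl and Paternain \cite{MNP} then showed that Bayesian inversion from noisy data is consistent. Informally, their theorem reads as follows.

\begin{Theorem}[\cite{MNP}]
Let $\bar\Phi_N$ be the posterior mean for a suitable Gaussian prior, computed from $N$ noisy evaluations of $C_{\Phi_0}$. If $\Phi_0$ is regular enough, then for some $\eta>0$ we have $\|\bar\Phi_N-\Phi_0\|_{L^2(M)}\le N^{-\eta}$ with probability tending to one.
\end{Theorem}

The precise statement is Theorem \ref{main}. The proof in \cite{MNP} first shows that the posterior concentrates on regular fields with nearly correct scattering data, and then applies a stability estimate. Later accounts and extensions, such as \cite{Bohr,BN,Nickl}, follow this plan, and so do we. The purpose of this note is to shorten both steps.

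\smallskip
\emph{The stability estimate.} As in \cite{PSU12,MNP}, we use a Pestov identity after a holomorphic change of gauge. In \cite{MNP} one term of that identity is expanded by an induction over all Fourier modes, and the unknown is then extracted from a chain of explicit identities. We bound that term directly, using only two modes; see \eqref{twomodes}. The result is an $H^1$ bound on the negative modes, and such a bound survives the return to the original gauge without any calculation.

\smallskip
\emph{Posterior contraction.} The argument in \cite{MNP} uses Hellinger tests, metric entropy, the small ball theorem of Li and Linde, Borell's isoperimetric inequality, and a further step to pass to the mean. We replace these by one pointwise inequality (Lemma \ref{kernel}) and one Gaussian integral (Lemma \ref{gauss}).

\smallskip
No result of \cite{MNP} or \cite{PSU12} is assumed. Besides textbook facts, we use one theorem of Pestov and Uhlmann on the geodesic flow (Theorem \ref{PU}). It involves no matrix field, and it also underlies the proof in \cite{MNP}. The sources of the other ideas are listed in Section \ref{remarks}.

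\subsection{The observation model}

Let $\lambda$ be the area measure of $\partial_+SM$, normalised to have mass one, and fix $\sigma>0$. The data are $D_N=(Y_i,Z_i)_{i=1}^N$, where
\begin{equation}\label{model}
Y_i=C_\Phi(Z_i)+\mathcal E_i .
\end{equation}
Here the $Z_i$ have law $\lambda$, the entries of the $n\times n$ matrices $\mathcal E_i$ have law $N(0,\sigma^2)$, and all these variables are independent. We write $P^N_\Phi$ for the law of $D_N$, $E^N_\Phi$ for the expectation, and $p_\Phi$ for the density of the \emph{whole sample} with respect to $(dy\times\lambda)^N$. Integrals of densities are always taken against this measure.

\subsection{Notation}

Matrices carry the Frobenius norm $|\cdot|$. The H\"older and Sobolev spaces $C^\beta$ and $H^s$ are the usual ones on compact manifolds with boundary, with $C^\beta$ meaning $\beta$ continuous derivatives when $\beta$ is an integer. The space $L^2(\partial_+SM)$ is formed with $\lambda$. We write $X$ for the geodesic vector field on $SM$, and regard functions on $M$ as functions on $SM$. Thus $XU_\Phi+\Phi U_\Phi=0$ and $U_\Phi|_{\partial_-SM}=\id$.

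\section{Results for the deterministic problem}

We begin with a linear problem. For $\Theta\in C^\infty(M,\so(d))$ and $f\in C^\infty(M,\R^d)$, the \emph{attenuated X-ray transform} is $I_\Theta f=u|_{\partial_+SM}$, where
\begin{equation}\label{transport}
Xu+\Theta u=-f\quad\text{on }SM,\qquad u|_{\partial_-SM}=0 .
\end{equation}

\begin{Theorem}\label{linear}
For $\Theta$ and $f$ as above,
\[
\|f\|_{L^2(M)}\le C\,\|I_\Theta f\|_{H^1(\partial_+SM)},
\]
where $C$ depends only on $(M,g)$, $d$ and an upper bound for $\|\Theta\|_{C^1}$.
\end{Theorem}

About the forward map we need only the following.

\begin{Theorem}\label{forward}
Let $\beta>0$. There is $C=C(M,g,n,\beta)$ such that
\begin{align}
\|C_\Phi-C_\Psi\|_{L^2(\partial_+SM)}&\le C\|\Phi-\Psi\|_{L^2(M)}, &&\Phi,\Psi\in C(M,\so(n)),\label{lip}\\
\|C_\Phi\|_{C^\beta(\partial_+SM)}&\le C\exp\big(C\|\Phi\|_{C^\beta}\big), &&\Phi\in C^\beta(M,\so(n)).\label{holder}
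\end{align}
\end{Theorem}

Together they give the stability estimate used in the statistical argument.

\begin{Corollary}\label{stab}
Let $1<b<\beta$ and $R>0$. There is $C=C(M,g,n,b,\beta,R)$ such that all $\so(n)$-valued fields with $\|\Phi\|_{C^\beta},\|\Psi\|_{C^\beta}\le R$ satisfy
\[
\|\Phi-\Psi\|_{L^2(M)}\le C\,\|C_\Phi-C_\Psi\|_{L^2(\partial_+SM)}^{(b-1)/b}.
\]
\end{Corollary}

\section{Bayesian inversion}

\subsection{Main results}

The priors are those of \cite{MNP}. They are built from a scalar Gaussian measure, for example a Mat\'ern process.

\begin{Condition}\label{prior}
Let $\beta>0$ and $\alpha>\beta+1$. The measure $\Pi'$ is a centred Gaussian Borel probability measure on $C(M)$, carried by a separable measurable linear subspace of $C^\beta(M)$. Its reproducing kernel Hilbert space (RKHS) $\cH$ embeds continuously in $H^\alpha(M)$.
\end{Condition}

Put
\begin{equation}\label{scales}
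J=N^{1/(\alpha+1)},\qquad \delta_N=N^{-\alpha/(2\alpha+2)},\qquad\text{so that}\quad N\delta_N^2=J,\quad \delta_N^2=J^{-\alpha}.
\end{equation}
Let $F$ be the random $\so(n)$-valued field whose entries above the diagonal are independent with law $\Pi'$. The prior $\Pi=\Pi_N$ is the law of $F/\sqrt J$. The posterior and its mean are
\[
d\Pi(\Phi|D_N)=\frac{p_\Phi(D_N)}{m(D_N)}\,d\Pi(\Phi),\qquad m=\int p_\Phi\,d\Pi(\Phi),\qquad \bar\Phi_N=\int\Phi\,d\Pi(\Phi|D_N).
\]
For fixed data, $p_\Phi(D_N)$ is bounded above and below by positive constants, so this Bochner integral exists.

We write $\Phi_0\in\cH$ if the entries of the $\so(n)$-valued field $\Phi_0$ lie in $\cH$. In that case $\|\Phi_0\|_\cH$ denotes its norm in the RKHS of $F$. By the Sobolev embedding, $\|\Phi_0\|_{C^\beta}\lesssim\|\Phi_0\|_\cH$.

\begin{Theorem}\label{main}
Assume Condition \ref{prior} with $\beta>1$, and let $\Phi_0\in\cH$. For every $b\in(1,\beta)$ there is $C$ such that, for all $N\ge1$,
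\begin{equation}\label{risk}
E^N_{\Phi_0}\|\bar\Phi_N-\Phi_0\|^2_{L^2(M)}\le E^N_{\Phi_0}\int\|\Phi-\Phi_0\|^2_{L^2(M)}\,d\Pi(\Phi|D_N)\le C\,\delta_N^{2(b-1)/b}.
\end{equation}
In particular, as $N\to\infty$,
\[
P^N_{\Phi_0}\big(\|\bar\Phi_N-\Phi_0\|_{L^2(M)}>N^{-\eta}\big)\to0\qquad\text{whenever}\quad 0<\eta<\frac{\alpha}{2\alpha+2}\cdot\frac{\beta-1}{\beta}.
\]
\end{Theorem}

We deduce this from Corollary \ref{stab} and an exponential moment bound for
\[
\xi(\Phi)=\delta_N^{-2}\|C_\Phi-C_{\Phi_0}\|^2_{L^2(\partial_+SM)}+\|\Phi\|_{C^\beta}^2,
\]
which measures the fit and the regularity of $\Phi$ at the same time.

\begin{Theorem}\label{contraction}
Assume Condition \ref{prior}, and let $\Phi_0\in\cH$. There are $c,C_0>0$ such that, for all $N\ge1$,
\[
E^N_{\Phi_0}\int e^{cJ\xi(\Phi)}\,d\Pi(\Phi|D_N)\le e^{C_0J}.
\]
\end{Theorem}

In both theorems the constants depend on $\Phi_0$ only through an upper bound for $\|\Phi_0\|_\cH$.

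\subsection{Remarks and earlier work}\label{remarks}

\begin{Remark}[Comparison of statements]
The main theorem of \cite{MNP} is the last assertion of Theorem \ref{main} for $\beta>2$ and $\Phi_0\in C^\alpha\cap\cH$. The exponents obtained there are $\eta<\frac{\alpha}{2\alpha+2}\frac{b-1}{b}$ with $b\in(1,\beta)$ an integer, and the extension to $\beta>1$ is anticipated in a remark. Their contraction theorem for the whole posterior also follows. By Theorem \ref{contraction} and Markov's inequality, for every $L>0$ there is $R$ with
\[
P^N_{\Phi_0}\big(\Pi(\xi>R\,|D_N)\ge e^{-LJ}\big)\le e^{-J},
\]
and Corollary \ref{stab} applies on $\{\xi\le R\}$. In \cite{MNP} the stability constant is stated in an explicit form. We do not reproduce that form, since only its boundedness on $C^1$-balls is needed.
\end{Remark}

\begin{Remark}[Sources of the analytic argument]
The reduction to $I_\Theta$, the Pestov identity for a connection and a matrix field, and the use of a holomorphic gauge to give the curvature a large definite sign are taken from \cite{PSU12}. The method is still in current use, for instance on asymptotically hyperbolic surfaces \cite{EG}. Holomorphic integrating factors are due to Salo and Uhlmann \cite{SU}. Theorem \ref{linear}, the bound \eqref{lip}, the use of a Riccati equation to control the boundary terms, and the interpolation in Corollary \ref{stab} all come from \cite{MNP}. Our contribution is the shorter route through Section \ref{stabproof}.
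\end{Remark}

\begin{Remark}[Sources of the statistical argument]
Summing square roots of prior masses in place of counting balls is an idea of Walker \cite{Walker}; see also Zhang \cite{Zhang}. The closest result we know to Lemma \ref{kernel} is that of Jiang \cite[Proposition 1]{Jiang}. It bounds the expected posterior mass of a set in terms of R\'enyi divergences, using tests and a convex cover, and it treats negative moments of the marginal likelihood much as we do. Tests are known to be unnecessary for \emph{fractional} posteriors \cite{Zhang,BPY}, whereas here the posterior is the ordinary one. We have not found the pointwise bound of Lemma \ref{kernel} in the literature. The determinant in Lemma \ref{gauss} is familiar from information bounds for Gaussian processes \cite{SKF}.
\end{Remark}

\section{Proofs}

\subsection{Geometric preliminaries}\label{prelim}

We use the following standard facts; see \cite[Chapters 3 and 6]{PSU23}.

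The surface $M$ lies in the interior of a larger simple surface $M_1$. The function $\tau$ is continuous on $SM$ and smooth off $\partial_0SM$. Its restriction to $\partial_+SM$ is smooth up to the boundary and comparable to $\mu$. Santal\'o's formula states that
\[
\int_{SM}\psi=\int_{\partial_+SM}\mu\int_0^\tau\psi(\gamma_{x,v}(t),\dot\gamma_{x,v}(t))\,dt,
\]
with the natural volume and area elements.

Let $V$ generate the rotations of the fibres of $SM$, and let $K$ be the Gaussian curvature. The fields $X$, $X_\perp:=[X,V]$ and $V$ form a frame of divergence-free vector fields, with
\[
[V,X_\perp]=X,\qquad [X,X_\perp]=-KV,\qquad (X^2+X_\perp^2)h=\Delta h\quad\text{for }h\in C^\infty(M).
\]
Fix $\rho\in C^\infty(M_1)$ that equals the signed distance to $\partial M$ near $\partial M$, positive inside $M$. For each field $Z$ of the frame,
\begin{equation}\label{div}
\int_{SM}Z\psi=-\int_{\partial SM}(Z\rho)\,\psi .
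\end{equation}

A function on $SM$ has an orthogonal expansion $u=\sum_{k\in\mathbb Z}u_k$ into \emph{modes}, with $Vu_k=iku_k$. We have $X=\eta_++\eta_-$, where $\eta_\pm=\frac12(X\pm iX_\perp)$ sends mode $k$ to mode $k\pm1$. Put
\[
Pu=\sum_{k<0}u_k .
\]
An orthonormal frame on $M$ identifies $SM$ with $M\times S^1$, and $P$ is then a Fourier multiplier in the second variable. So $P$ preserves smoothness and is bounded on $H^1(SM)$ and on $H^1(\partial SM)$. Call a scalar function $w$ \emph{holomorphic} if $Pw=0$. Products and exponentials of holomorphic functions are holomorphic, and $P(wu)=P(wPu)$ when $w$ is holomorphic.

\begin{Theorem}[{Pestov--Uhlmann \cite[Theorem 1.4]{PU}}]\label{PU}
For every $h\in C^\infty(M)$ there is $\phi\in C^\infty(SM)$ with $X\phi=0$ and $\phi_0=h$.
\end{Theorem}

We now fix three auxiliary functions. They depend only on $(M,g)$, and their constructions are well known.

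\begin{Lemma}\label{weights}
{\rm(a)} There are a real $h\in C^\infty(M)$ and a holomorphic $w\in C^\infty(SM)$ with $\Delta h=1$ and $Xw=-iX_\perp h$.

{\rm(b)} There are a real $r\in C^\infty(SM)$ and $\epsilon_0>0$ with $Xr+r^2+K=-\epsilon_0$.
\end{Lemma}

\begin{proof}
(a) Obtain $h$ from the Dirichlet problem and $\phi$ from Theorem \ref{PU}, and put $w=h+2\sum_{k\ge1}\phi_{2k}$. Since $\eta_+\phi_{2k}+\eta_-\phi_{2k+2}=0$ for all $k$, we get $Xw=\eta_-h-\eta_+h=-iX_\perp h$.

(b) Along each geodesic of $M_1$ solve $\ddot y+(K+\epsilon)y=0$, with $y=0$ and $\dot y=1$ where the geodesic enters $M_1$. This defines a function $y_\epsilon$ on $SM$, smooth jointly with $\epsilon$. As there are no conjugate points, $y_0>0$ on $SM$. By compactness, $y_{\epsilon_0}>0$ on $SM$ for some $\epsilon_0>0$. Take $r=Xy_{\epsilon_0}/y_{\epsilon_0}$.
\end{proof}

\subsection{Forward estimates: proof of Theorem \ref{forward}}

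Along a geodesic, $U_\Phi^{-1}U_\Psi$ has derivative $U_\Phi^{-1}(\Phi-\Psi)U_\Psi$. Orthogonal matrices preserve the Frobenius norm, so
\begin{equation}\label{pointwise}
|C_\Phi-C_\Psi|(x,v)\le\int_0^{\tau(x,v)}|\Phi-\Psi|(\gamma_{x,v}(t))\,dt .
\end{equation}
The Cauchy--Schwarz inequality, the bound $\tau\lesssim\mu$ and Santal\'o's formula give \eqref{lip}.

For $0\le t\le1$ put $\Phi_t(x,v)=\tau(x,v)\,\Phi\big(\gamma_{x,v}(t\tau(x,v))\big)$. Since $\tau$ is smooth on $\partial_+SM$, we have $\|\Phi_t\|_{C^\beta(\partial_+SM)}\lesssim\|\Phi\|_{C^\beta}$ uniformly in $t$. Picard iteration in \eqref{ode} gives
\[
C_\Phi=\id+\sum_{k\ge1}\int_{0<t_1<\dots<t_k<1}\Phi_{t_1}\cdots\Phi_{t_k}\,dt_1\cdots dt_k .
\]
As $C^\beta$ is a Banach algebra, the $k$-th term has norm at most $(C\|\Phi\|_{C^\beta})^k/k!$. This proves \eqref{holder}. \qed

\subsection{Stability: proofs of Theorem \ref{linear} and Corollary \ref{stab}}\label{stabproof}

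Write $\ip pq=\operatorname{Re}(p\cdot\bar q)$ on $\C^d$. Let $(\cdot,\cdot)$ and $\|\cdot\|$ be the corresponding real inner product and norm of $L^2(SM,\C^d)$. Fix $A\ge1$ bounding the pointwise operator norms of $\Theta$ and $X_\perp\Theta$. For $s\ge0$ define
\[
G=X+is(X_\perp h)+\Theta,\qquad G_\perp=X_\perp-is(Xh).
\]
Lemma \ref{weights}(a) and the relations of Section \ref{prelim} give
\begin{equation}\label{gauge}
G(e^{sw}u)=e^{sw}(X+\Theta)u
\end{equation}
and
\begin{equation}\label{comm}
[G,V]=G_\perp,\qquad [V,G_\perp]=G-\Theta,\qquad [G,G_\perp]=-KV-is-X_\perp\Theta .
\end{equation}

\subsubsection{The energy estimate}

\begin{Lemma}\label{energy}
There is $s\ge0$, depending only on $(M,g)$ and $A$, with the following property. If $z\in C^\infty(SM,\C^d)$ has only negative modes and $Gz$ has only the modes $-1$ and $0$, then
\[
\|z\|_{H^1(SM)}\le C\|z\|_{H^1(\partial SM)},\qquad C=C(M,g,d,A).
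\]
\end{Lemma}

\begin{proof}
Put $B=\|z\|_{H^1(\partial SM)}$ and $E^2=\|GVz\|^2+\|Vz\|^2$.

\emph{The Pestov identity.} The zeroth order parts of $G$ and $G_\perp$ are skew-Hermitian. Hence $X\ip pq=\ip{Gp}q+\ip p{Gq}$, and the same holds for $X_\perp$ and $G_\perp$. Using \eqref{comm}, in particular $G_\perp=GV-VG$, we find
\begin{equation}\label{pestov}
\begin{split}
X\ip{G_\perp z}{Vz}&-X_\perp\ip{Gz}{Vz}+V\ip{Gz}{G_\perp z}\\
&=\ip{[G,G_\perp]z}{Vz}+\ip{G_\perp z}{GVz+VGz}+\ip{Gz}{[V,G_\perp]z}\\
&=\big(|GVz|^2-K|Vz|^2\big)-s\ip{iz}{Vz}+\big(|Gz|^2-|VGz|^2\big)\\
&\qquad-\ip{Gz}{\Theta z}-\ip{(X_\perp\Theta)z}{Vz}.
\end{split}
\end{equation}
By \eqref{div}, the integral of the left side over $SM$ is
\[
-\int_{\partial SM}\ip{(X\rho)G_\perp z-(X_\perp\rho)Gz}{Vz}.
\]
The vector fields $(X\rho)X_\perp-(X_\perp\rho)X$ and $V$ annihilate $\rho$, so they are tangent to $\partial SM$. This integral is therefore $O(B^2)$, with a constant depending on $s$ and $A$.

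\emph{The three good terms.} By Lemma \ref{weights}(b),
\[
|GVz|^2-K|Vz|^2=|GVz-rVz|^2+\epsilon_0|Vz|^2+X(r|Vz|^2).
\]
So the first bracket in \eqref{pestov} has integral at least $c_0E^2-O(B^2)$, where $c_0>0$ depends only on $\epsilon_0$ and $\sup|r|$, and not on $s$. The assumptions on the modes give
\[
-(iz,Vz)=\sum_{k<0}|k|\,\|z_k\|^2\ge\|z\|^2,\qquad \|VGz\|\le\|Gz\| .
\]

\emph{The two terms containing $\Theta$.} Write $G=G_++\Theta+G_-$, where $G_\pm$ shifts modes by $\pm1$. Then
\begin{align*}
(Gz)_0&=G_+z_{-1}, & (GVz)_0&=-iG_+z_{-1},\\
(Gz)_{-1}&=G_+z_{-2}+\Theta z_{-1}, & (GVz)_{-1}&=-2iG_+z_{-2}-i\Theta z_{-1}.
\end{align*}
Since $Gz$ has no other modes,
\begin{equation}\label{twomodes}
Gz=i(GVz)_0+\tfrac i2(GVz)_{-1}+\tfrac12\Theta z_{-1},\qquad\text{and so}\qquad \|Gz\|\le E+A\|z\| .
\end{equation}
Integrating \eqref{pestov} and applying the Cauchy--Schwarz inequality, we obtain
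\begin{align*}
c_0E^2+s\|z\|^2&\le(E+A\|z\|)A\|z\|+A\|z\|E+O(B^2)\\
&\le\tfrac{c_0}2E^2+\big(1+\tfrac2{c_0}\big)A^2\|z\|^2+O(B^2).
\end{align*}
Choose $s=(1+2/c_0)A^2$. Then $E\lesssim B$.

Finally, $\|z\|\le\|Vz\|\le E$. Thus $\|Gz\|\lesssim E$ by \eqref{twomodes}, and $\|G_\perp z\|\le\|GVz\|+\|VGz\|\lesssim E$. This bounds $z$, $Vz$, $Xz$ and $X_\perp z$.
\end{proof}

\subsubsection{Proof of Theorem \ref{linear}}

Implicit constants are now allowed to depend on $(M,g)$, $d$ and $A$.

\smallskip
\emph{Smooth solutions.} We first show that every $u\in C^\infty(SM,\R^d)$ with $Xu+\Theta u=-f$ satisfies
\begin{equation}\label{apriori}
\|f\|_{L^2(M)}\lesssim\|u\|_{H^1(\partial SM)} .
\end{equation}
Take $s$ from Lemma \ref{energy} and put $z=P(e^{sw}u)$. The operator $G$ shifts modes by at most one. Hence $Gz$ has no positive modes, and its modes of degree $\le-2$ are those of $G(e^{sw}u)$. By \eqref{gauge} the latter function is $-e^{sw}f$, which has no negative modes. So Lemma \ref{energy} applies to $z$.

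Since $u$ is real and $e^{-sw}$ is holomorphic,
\[
u-u_0=2\operatorname{Re}Pu=2\operatorname{Re}P(e^{-sw}z).
\]
The operator $P$ and multiplication by $e^{\pm sw}$ are bounded on $H^1$, so
\[
\|u-u_0\|_{H^1(SM)}\lesssim\|z\|_{H^1(SM)}\lesssim\|z\|_{H^1(\partial SM)}\lesssim\|u\|_{H^1(\partial SM)} .
\]
Now write the equation as
\[
Xu_0+(\Theta u_0+f)=-(X+\Theta)(u-u_0).
\]
On the left, $Xu_0=du_0(v)$ is odd in $v$ and $\Theta u_0+f$ is independent of $v$, so the two are orthogonal. Hence $\|du_0\|_{L^2(M)}$ and $\|\Theta u_0+f\|_{L^2(M)}$ are both $\lesssim\|u\|_{H^1(\partial SM)}$. The Poincar\'e inequality $\|u_0\|_{L^2(M)}\lesssim\|du_0\|_{L^2(M)}+\|u_0\|_{L^2(\partial M)}$ then gives \eqref{apriori}.

\smallskip
\emph{The glancing set.} Let $u$ solve \eqref{transport}. Like $\tau$, it is smooth off $\partial_0SM$, and its restriction to $\partial_+SM$ is smooth. It vanishes on $\partial_-SM\supset\partial_0SM$. So $u|_{\partial SM}$ is Lipschitz, and $\|u\|_{H^1(\partial SM)}\simeq\|I_\Theta f\|_{H^1(\partial_+SM)}$. By \eqref{apriori}, it suffices to find smooth solutions $u^\epsilon$ of $Xu^\epsilon+\Theta u^\epsilon=-f$ that tend to $u$ in $H^1(\partial SM)$.

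Extend $\Theta$ and $f$ smoothly to $M_1$. On $\partial_0SM$ we have $X\rho=0$, and $X^2\rho<0$ by strict convexity. So near $\partial_0SM$ the set $\{X\rho=0\}\subset SM_1$ is a hypersurface transversal to $X$. Solving with zero data on it gives a smooth solution $\tilde u$ near $\partial_0SM$, which vanishes on $\partial_0SM$.

Let $\ell(x,v)=\tau(x,v)+\tau(x,-v)$ be the length of the geodesic through $(x,v)$. It is continuous, vanishes exactly on $\partial_0SM$, is smooth elsewhere, and satisfies $X\ell=0$. Take $\chi\in C_c^\infty((-1,1))$ equal to $1$ near $0$, and for small $\epsilon>0$ put
\[
u^\epsilon=u+\chi(\ell/\epsilon)(\tilde u-u).
\]
This solves the equation because $X\ell=0$, and it is smooth because it equals $\tilde u$ near $\partial_0SM$. On $\partial SM$, the function $\ell$ is Lipschitz and comparable to the distance from $\partial_0SM$, while $\tilde u-u$ is Lipschitz and vanishes on $\partial_0SM$. So on $\partial SM$ the difference $u^\epsilon-u$ is bounded together with its gradient, uniformly in $\epsilon$, and is supported in a set of area $O(\epsilon)$. Hence it tends to zero in $H^1(\partial SM)$. \qed

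\subsubsection{Proof of Corollary \ref{stab}}

By extension and mollification, $\Phi$ and $\Psi$ are uniform limits of smooth fields with $C^\beta$-norms $\lesssim R$. In view of \eqref{lip}, we may therefore assume that they are smooth.

The function $u=U_\Phi U_\Psi^{-1}-\id$ vanishes on $\partial_-SM$ and satisfies
\[
Xu+\Phi u-u\Psi=-(\Phi-\Psi).
\]
The endomorphism $\Theta:u\mapsto\Phi u-u\Psi$ of $\R^{n\times n}$ is skew-symmetric, with $\|\Theta\|_{C^1}\lesssim R$. Thus
\[
W:=C_\Phi C_\Psi^T-\id=I_\Theta(\Phi-\Psi).
\]
We have $|W|=|C_\Phi-C_\Psi|$ pointwise. By \eqref{holder}, $W$ is bounded in $C^\beta\subset H^b$ in terms of $R$. Theorem \ref{linear} and interpolation on $\partial_+SM$ give
\[
\|\Phi-\Psi\|_{L^2}\lesssim\|W\|_{H^1}\lesssim\|W\|_{L^2}^{(b-1)/b}\|W\|_{H^b}^{1/b}\lesssim\|C_\Phi-C_\Psi\|_{L^2}^{(b-1)/b}.
\]
This is the claim. \qed

\subsection{Consistency: proofs of Theorems \ref{contraction} and \ref{main}}

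From now on $\|\cdot\|$ is the $L^2$-norm on $M$ or on $\partial_+SM$. By \eqref{pointwise}, $p_\Phi$ is jointly continuous in $\Phi\in C(M,\so(n))$ and the data, so Tonelli's theorem applies below.

\subsubsection{The expected posterior density}

Completing the square in the model \eqref{model} gives, for real $\theta$,
\[
\int p_\Phi^\theta\,p_\Psi^{1-\theta}=\Big(\int_{\partial_+SM}\exp\Big\{\frac{\theta(\theta-1)}{2\sigma^2}|C_\Phi-C_\Psi|^2\Big\}\,d\lambda\Big)^N .
\]
Here $|C_\Phi-C_\Psi|^2\le4n$. On a bounded interval of $y\ge0$ we have $e^{-y}\le1-cy$ and $e^y\le1+Cy$. Take $\theta=1/2$ and $\theta=3$, and use $1+y\le e^y$ and \eqref{lip}. This gives $a,c_1>0$, depending only on $(M,g)$, $n$ and $\sigma$, such that
\begin{equation}\label{renyi}
\int\sqrt{p_\Phi p_\Psi}\le e^{-2c_1N\|C_\Phi-C_\Psi\|^2},\qquad \int\frac{p_\Phi^3}{p_\Psi^2}\le e^{2aN\|\Phi-\Psi\|^2}.
\end{equation}

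The averaged posterior $Q=E^N_{\Phi_0}\Pi(\cdot|D_N)$ is a probability measure with density
\[
q(\Phi)=\frac{dQ}{d\Pi}(\Phi)=\int\frac{p_{\Phi_0}\,p_\Phi}{m}.
\]
This expression is symmetric in $\Phi$ and $\Phi_0$, and we bound it by treating the two alike. We measure the prior mass near $\Phi$ by
\[
\omega(\Phi)=\int e^{-aN\|\Phi-\Psi\|^2}\,d\Pi(\Psi)>0 .
\]

\begin{Lemma}\label{kernel}
For any prior $\Pi$ and all $\Phi,\Phi_0\in C(M,\so(n))$,
\[
q(\Phi)\le\frac{e^{-c_1N\|C_\Phi-C_{\Phi_0}\|^2}}{\sqrt{\omega(\Phi)\,\omega(\Phi_0)}} .
\]
\end{Lemma}

\begin{proof}
Insert $1=p_\Psi^{2/3}p_\Psi^{-2/3}$ in the definition of $\omega$. H\"older's inequality with exponents $3/2$ and $3$ gives, for each value of the data,
\[
\omega(\Phi)^3\le m^2\int e^{-3aN\|\Phi-\Psi\|^2}\,p_\Psi^{-2}\,d\Pi(\Psi).
\]
Multiply by $p_\Phi^3/m^2$ and integrate over the data. By \eqref{renyi}, the right side becomes at most $\omega(\Phi)$. Hence
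\[
\int\frac{p_\Phi^3}{m^2}\le\omega(\Phi)^{-2},
\]
and likewise for $\Phi_0$. H\"older's inequality with exponents $2,4,4$ now gives
\[
q(\Phi)=\int(p_{\Phi_0}p_\Phi)^{1/4}\Big(\frac{p_{\Phi_0}^3}{m^2}\Big)^{1/4}\Big(\frac{p_\Phi^3}{m^2}\Big)^{1/4}\le\frac{\big(\int\sqrt{p_{\Phi_0}p_\Phi}\,\big)^{1/2}}{\sqrt{\omega(\Phi_0)\,\omega(\Phi)}} .
\]
The first bound in \eqref{renyi} finishes the proof.
\end{proof}

\subsubsection{A Gaussian integral}

\begin{Lemma}\label{gauss}
Assume Condition \ref{prior}. There is $C$ such that, for all $N\ge1$ and all $\Phi_0\in\cH$,
\[
\int\frac{d\Pi}{\omega}\le e^{CJ},\qquad \frac1{\omega(\Phi_0)}\le e^{CJ+J\|\Phi_0\|_\cH^2/2}.
\]
\end{Lemma}

\begin{proof}
Regard $\Pi$ as a Gaussian measure on $L^2(M,\so(n))$. Let $\zeta_1\ge\zeta_2\ge\dots$ be the positive eigenvalues of its covariance operator, with orthonormal eigenvectors $e_j$. We use the standard description of such measures \cite[Chapter 2]{Bog}. A draw from $\Pi$ is $\sum_j\sqrt{\zeta_j}\,g_je_j$, with independent $g_j\sim N(0,1)$. Moreover $\Phi_0=\sum_jx_j^0e_j$, with $\sum_j(x_j^0)^2/\zeta_j=J\|\Phi_0\|_\cH^2$.

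Put $d_j=2aN\zeta_j$ and $\mathcal D=\prod_j(1+d_j)$. We first bound $\mathcal D$. The numbers $\sqrt{J\zeta_j}$ are the singular values of the embedding of the RKHS of $F$ in $L^2$, and this embedding factors through $H^\alpha(M)$. Extend functions from $M$ to a two-dimensional torus and truncate their Fourier series. This approximates the embedding $H^\alpha(M)\to L^2(M)$ by an operator of rank less than $j$, with error $O(j^{-\alpha/2})$. Hence $J\zeta_j\lesssim j^{-\alpha}$. As $N=J^{\alpha+1}$, we get $d_j\le C_1(J/j)^\alpha$, and so
\begin{equation}\label{det}
\log\mathcal D\le\int_0^\infty\log\big(1+C_1(J/y)^\alpha\big)\,dy=J\int_0^\infty\log(1+C_1y^{-\alpha})\,dy=CJ .
\end{equation}
The last integral is finite because $\alpha>1$.

For $\Phi=\sum_jx_je_j$, the integral defining $\omega(\Phi)$ is a product of one-dimensional Gaussian integrals. Evaluating them gives
\[
\frac1{\omega(\Phi)}=\mathcal D^{1/2}\exp\Big\{\frac12\sum_j\frac{d_j}{1+d_j}\,\frac{x_j^2}{\zeta_j}\Big\}.
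\]
At $\Phi=\Phi_0$ the exponent is at most $J\|\Phi_0\|_\cH^2/2$. Under $\Pi$ we have $x_j^2/\zeta_j=g_j^2$, and $E\,e^{tg_j^2/2}=(1-t)^{-1/2}$ for $t<1$. By independence and monotone convergence,
\[
\int\frac{d\Pi}\omega=\mathcal D^{1/2}\prod_j\Big(1-\frac{d_j}{1+d_j}\Big)^{-1/2}=\mathcal D .
\]
Both claims now follow from \eqref{det}.
\end{proof}

\subsubsection{Proof of Theorem \ref{contraction}}

Fernique's theorem \cite[Theorem 2.8.5]{Bog} states that the square of an almost surely finite measurable seminorm of a centred Gaussian vector has a finite exponential moment. So for some $c_2>0$,
\[
\int e^{2c_2J\|\Phi\|^2_{C^\beta}}\,d\Pi(\Phi)=E\,e^{2c_2\|F\|_{C^\beta}^2}<\infty,
\]
and this number does not depend on $N$. Put $c=\min(c_1,c_2)$, and recall that $J\delta_N^{-2}=N$. Lemma \ref{kernel}, the Cauchy--Schwarz inequality and Lemma \ref{gauss} give
\[
\int e^{cJ\xi}\,dQ\le\int\frac{e^{c_2J\|\Phi\|_{C^\beta}^2}}{\sqrt{\omega(\Phi)\,\omega(\Phi_0)}}\,d\Pi(\Phi)\le\Big(\frac{E\,e^{2c_2\|F\|^2_{C^\beta}}}{\omega(\Phi_0)}\int\frac{d\Pi}\omega\Big)^{1/2}\le e^{C_0J},
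\]
where we used $J\ge1$ in the last step. \qed

\subsubsection{Proof of Theorem \ref{main}}

The first inequality in \eqref{risk} is Jensen's. The middle term equals $\int\|\Phi-\Phi_0\|^2\,dQ$. Take $c$ and $C_0$ from Theorem \ref{contraction}, and put $R=2(C_0+1)/c$.

Where $\xi\le R$, Corollary \ref{stab} gives $\|\Phi-\Phi_0\|^2\lesssim\delta_N^{2(b-1)/b}$. Where $\xi>R$, we have
\[
\|\Phi-\Phi_0\|^2\lesssim1+\xi\lesssim e^{cJ\xi/2}\le e^{-(C_0+1)J}e^{cJ\xi}.
\]
Integrating against $Q$ and applying Theorem \ref{contraction},
\[
\int\|\Phi-\Phi_0\|^2\,dQ\lesssim\delta_N^{2(b-1)/b}+e^{-J}.
\]
Since $e^{-J}\lesssim J^{-\alpha}=\delta_N^2\le\delta_N^{2(b-1)/b}$, this proves \eqref{risk}. The last assertion of the theorem follows from Markov's inequality, with $b$ chosen close enough to $\beta$. \qed

\end{document}
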